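# Threshold And Period Of The Super-critical Phase Of The Burst Model

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the diffusionless burst model of Chan, Chau and Cheng on $N$ sites with coordination number $z$. Their approximate relation between mean and peak coverage fractions is replaced by an identity valid for every $E_{c2}<E_{c1}$. For long runs from the empty hypercubic lattice in any dimension $d\ge2$, we prove that the super-critical phase begins at
$$E_{c1}=\frac{\ln N+z(E_{c2}-1)\ln\ln N}{\ln(z+1)}+o(\ln\ln N).$$
Well above this threshold, the fires become asymptotically periodic. We compute the period and both coverage fractions with no fitted parameter.

## I. Introduction

Slowly driven systems that release their load in sudden events are often described by cellular automata. The forest fire model (FFM) [1] is the standard dissipative example. Motivated by type-I X-ray bursts, Chan, Chau and Cheng introduced the burst model [2], in which stored energy triggers the fires. In Ref. [3] they examined its super-critical phase, where fires sweep the lattice. For $E_{c2}=1$ they argued that the mean coverage fraction $\bar\rho$ and the coverage fraction $\rho_b$ before a fire obey
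$$\bar\rho\approx1+\frac{\rho_b}{\ln(1-\rho_b)}.\tag{1}$$
They obtained no closed form for $E_{c2}>1$. Both $\rho_b$ and the location of the phase had to be taken from simulations.

Similar sawtooth regimes have since been studied in finite FFMs [4,5], and ignition by age was simulated in Ref. [6]. Rigorous work on the FFM includes the one-dimensional density and scaling limit [7,8], and planar models near the percolation time [9,10]. We know of no rigorous result on the burst model, and no earlier prediction of its phase boundary.

Section II recalls the model. In Section III we make Eq. (1) exact, locate the super-critical phase, and calculate $\bar\rho$ and $\rho_b$ separately. Section IV discusses what remains open.

## II. The Burst Model

Write $m=E_{c1}$ and $n=E_{c2}$, with integers $1\le n<m$. There is no diffusion. A site is *empty* if its energy is zero, and *burnable* if its energy is at least $n$. The rules are as follows.

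1. Energy introduction: each site has an independent Poisson clock of rate one, and gains a unit of energy at each ring.
2. Fire triggering: a site ignites when its energy reaches $m$.
3. Fire propagation: its connected cluster of burnable sites is emptied at once.

The sequence of configurations is that of the original automaton, with $N$ steps per unit time on average. The steady state is unique, because the empty configuration can be reached from every other.

The coverage fraction $\rho$ is the fraction of burnable sites, and $s$ is the number of sites in a fire. A bar denotes a time average and $\langle\cdot\rangle$ an average over fires. A subscript $t$ restricts these averages to $[0,t]$. The *star* of a site consists of the site and its $z$ neighbors.

The numbers $z$ and $n$ are fixed. Positive constants $c,C$ may change from line to line but do not depend on $m$, $N$ or $t$.

## III. Statistics In The Super-critical Phase

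Our starting point is that a burnable site survives every fire as long as none of its neighbors is burnable. Let
$$q(a)=e^{-a}\sum_{i<n}\frac{a^i}{i!},\qquad g_k(a)=\frac{a^{k-1}e^{-a}}{(k-1)!},$$
with $q(a)=1$ for $a<0$. The probability that a site rings $m$ times before any neighbor rings $n$ times is
$$p_m=\int_0^\infty g_m\,q^z\,da\asymp\frac{m^{z(n-1)}}{(z+1)^m}=\frac{e^{-\Lambda}}N,\tag{2}$$
where
$$\Lambda=m\ln(z+1)-z(n-1)\ln m-\ln N.$$
Here $\asymp$ means equality up to constant factors. It follows by integrating term by term, since $e^{za}q(a)^z$ is a polynomial of degree $z(n-1)$ with positive coefficients. We shall see that $\Lambda$ decides the phase.

### A. The Exact Relation For Every $E_{c2}$

Let $Z$ be the number of empty sites, and let $H(k)=\sum_{i=1}^k1/i$.

**Theorem 1.** *In the steady state on any finite graph,*
$$1-\bar\rho=n\,P(Z>0)\,\frac{\langle s/N\rangle}{\langle H(Z+s)-H(Z)\rangle},\tag{3}$$
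*where $Z$ inside the brackets is taken just before the fire.*

*Proof.* Let $\nu$ be the rate of fires. We first use the usual balance of growth and burning [1,4]. A site leaves each of the levels $0,\dots,n-1$ only by ringing, so each level holds $\nu\langle s\rangle$ sites on average. Hence $1-\bar\rho=n\nu\langle s\rangle/N$.

Rings lower $H(Z)$ by $1/Z$ at rate $Z$. Stationarity of $H(Z)$ therefore gives $\nu\langle H(Z+s)-H(Z)\rangle=P(Z>0)$. Eliminating $\nu$ proves the claim. ∎

Equation (1) is recovered for $n=1$ if all fires are alike, each empties the lattice, and $Z$ is always large. However, no such relation determines $\bar\rho$ by itself. That requires knowing when the fires occur.

### B. The Case When $E_{c1}$ Is Below The Threshold

**Theorem 2.** *On any $z$-regular graph, from any initial state, and for $\Lambda\le0$,*
$$P\big(\langle s\rangle_t>CNe^{\Lambda}\big)\le Cm^2/t.$$
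*In particular, the steady state satisfies $\langle s\rangle\le C(z+1)^m m^{-z(n-1)}$ for all $N$.*

Thus the fraction of fires of size comparable to $N$ vanishes as $\Lambda\to-\infty$. For fixed thresholds, there is no super-critical phase in the thermodynamic limit.

*Proof.* We may assume that $t/m^2$ is large. Each estimate below fails with probability at most $Cm^2/t$, by Markov's or Chebyshev's inequality unless stated otherwise. Let $\varepsilon$ be a small constant.

Let $B$ be the sum of the fire sizes up to time $t$. Burning a site removes at most $m$ units of energy, so $B\ge Nt/(2m)$.

*Whole stars burn often.* Divide time into slots of length $\theta=1/(z^2+4)$. Call a slot *favorable* for $x$ if:

- $x$ is empty at its start; and
- when the slot is run on the graph with the star of $x$ deleted, no site at distance two from $x$ burns.

At least $B-N$ rings fall on empty sites. Their number differs from $\int_0^tZ\,du$ by a martingale of variance at most $Nt$. Since there are at most $B+N$ empty spells, the first condition holds for at least
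$$(B-N-\varepsilon Nt/m)/\theta-B-2N$$
pairs of a site and a slot.

The true and deleted dynamics agree outside the star until a site of the star burns. So the second condition fails only if a site within distance two of $x$ really burns in the slot. This excludes at most $(z^2+1)B$ pairs, leaving at least $B$ favorable ones.

Favorability does not depend on the rings of the star during the slot. With conditional probability at least $c_1>0$, its non-burnable sites ring just enough to reach $n$ and its other sites do not ring. In a favorable slot, no fire then starts in the star or reaches it. The star becomes entirely burnable, and will next burn as a whole.

For each $x$, the number of these successes is at least $c_1/2$ times the number of favorable slots, minus an error. This error is bounded by the maximum of a random walk with negative drift and bounded steps, so it has bounded mean. The errors thus total at most $\varepsilon Nt/m$.

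The total size of fires in $(t-m,t]$ has mean at most $N(m+1)$, so it too is at most $\varepsilon Nt/m$. We conclude that at least $cB$ whole-star burnings occur before time $t-m$.

*Each such burning may produce a one-site fire.* When the star of $x$ burns, start a trial. It succeeds if $x$ rings $m$ times within time $m$ and before any neighbor rings $n$ times. In that case $x$ burns alone. The success probability is $\int_0^mg_mq^z\,da\ge p_m/2$, because $q$ decreases and the median of $g_m$ is below $m$.

Divide the sites into $z^2+1$ classes, each having disjoint stars. A trial is decided before the next one at the same site begins. By the strong Markov property, the trials in a class, ordered by starting time, are independent.

Put $k_0=cNt/m$. By Kolmogorov's maximal inequality on dyadic blocks, the first $k$ trials contain at least $p_mk/4$ successes for all $k\ge k_0$, except with probability $C/(p_mk_0)\le Cm/t$.

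There are therefore at least $cp_mB$ fires, and $\langle s\rangle_t\le C/p_m$. Letting $t\to\infty$ gives the steady-state bound, which is trivial for $\Lambda>0$. ∎

### C. The Case When $E_{c1}$ Is Above The Threshold

Now take the periodic hypercubic lattice in $d\ge2$ dimensions, so that $N=L^d$ and $z=2d$. Put
$$I(v)=v-1-\ln v,\qquad b=\frac m{z+1},\qquad\beta=\frac z{z+1},\qquad\gamma=\frac\Lambda m.$$
Define $\tau=b\,\xi$, where $\xi$ is the least positive root of
$$\beta\xi=\gamma+\min_{k\ge1}I(k\xi).\tag{4}$$
The integer $k$ may be read as the number of cycles during which the igniting site collects its energy. We write "w.h.p." for "with probability tending to one".

**Theorem 3.** *Start from the empty lattice. Let $N\to\infty$ with $m=O(\ln N)$ and $t\ge m^2$.*

*(a) If $\Lambda\ge\delta\ln m$ and $t\le m^A$ for fixed $\delta,A>0$, then $\langle s\rangle_t/N\to1$ and $\bar\rho_t\to1$ in probability.*

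*(b) If $\Lambda/\ln t\to\infty$, then w.h.p. every fire up to time $t$ burns $(1-o(1))N$ sites. After a transient of length $O(m\ln m)$, consecutive fires are separated by $\tau+O(\ln t)$. Moreover,*
$$1-\bar\rho_t=(1+o(1))\,\frac n\tau.\tag{5}$$

*(c) In case (b), suppose $m/\ln N\to\kappa$. Let $\rho'$ be the coverage fraction just before a fire. W.h.p., for all fires after the transient,*
$$-\ln(1-\rho')=\tau+O(\ln t)\quad\text{if }\kappa<e,\qquad\rho'=1\quad\text{if }\kappa>e.$$

Theorems 2 and 3(a) give the threshold in the abstract, for example for runs of length $t=m^3$. The remaining range $m/\ln N\to\infty$ is elementary. There, at time $m/2$ after the lattice is emptied, every site is burnable and none has ignited, except with probability $Ne^{-cm}$. The next fire then empties the lattice again.

By passing to subsequences, it suffices to treat two regimes. In each we fix a time scale $h$:

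- Regime I: $\Lambda/\ln t\to\infty$, with $h=(\Lambda-2\ln t)/z$.
- Regime II: $\delta\ln m\le\Lambda=O(\ln m)$ and $t\le m^A$, with $h=\Lambda/(2z)$.

Put $T=\lceil\sqrt{\ln m}\,\rceil$. In both regimes $m\asymp\ln N$, $\ln t=o(m)$ and $T\ll h\le m/2$. Constants may now depend on those in the hypotheses. We extend the clocks to negative times.

#### 1. Backbones and holes

Distances are now measured in the maximum norm. A $*$-path is a self-avoiding path whose steps have length one in this norm.

For an integer $w$, call a site *$w$-closed* if it rings fewer than $n$ times in $(w,w+T]$, and *$w$-open* otherwise. Let $R_w(x)$ be the largest $\ell\le m$ for which some $*$-path of $\ell$ steps starts within distance $\ell$ of $x$ and has all its sites other than $x$ closed. There are at most $9^{d\ell}$ candidate paths, so the Peierls estimate gives
$$P(R_w(x)\ge\ell)\le\sum_{k\ge\ell}\big(9^dq(T)\big)^k\le e^{-T\ell/2}\qquad(\ell\ge1).\tag{6}$$

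**Lemma 1.** *W.h.p., for every integer $w\in[0,2t]$ there is a connected set $K_w$ of $(1-o(1))N$ open sites with the following property. The component of any $x\notin K_w$ in the complement of $K_w$, called its hole, lies within distance $R_w(x)$ of $x$ and has at most $m^d$ sites.*

*Proof.* By the same path count, w.h.p. none of these windows has a closed $*$-path of $m$ steps. Lift the configuration periodically to $\mathbb Z^d$. Planar duality gives open crossings of arbitrarily large squares. By periodicity there is an infinite open cluster $K$.

We use Lemma 2 of Timár [11]: if $K\subset\mathbb Z^d$ is connected and $U$ is a component of its complement, then the set $\partial$ of sites of $U$ adjacent to $K$ is $*$-connected.

Here $\partial$ consists of closed sites, so its diameter is less than $m$. The exterior of its bounding box is connected, meets $K$, and avoids $\partial$. Hence $U$ lies inside that box. It follows that $K$ is the only infinite open cluster, and that $\operatorname{diam}U=\operatorname{diam}\partial\le R_w(x)$ for $x\in U$. Let $K_w$ be the projection of $K$.

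A site outside $K_w$ is closed or has $R_w(x)\ge1$. This event has probability $o(1)$ and depends only on clocks within distance $2m$. The number of such sites therefore has variance at most $CNm^d$. Since $t=N^{o(1)}$, Chebyshev's inequality and a union bound over $w$ finish the proof. ∎

#### 2. The cost of surviving a fire

Define an Eden-type growing set [12], $A(x;\sigma,u)$, as follows. It equals $\{x\}$ up to time $\sigma$. Afterwards, each other site joins at its $n$-th ring after it first becomes adjacent to the set. Deleting rings can only shrink $A$.

Suppose $x$ is burnable and unburnt throughout $[\sigma,u]$. Then no site in or next to its cluster burns during that period. By induction, $A(x;\sigma,u)$ lies in the cluster of $x$ at time $u$.

For a set $W$ of at most $4m$ integers, let $\mathcal C(x;\sigma,u,W)$ be the event that $A(x;\sigma,u)$ lies within distance $\max_{w\in W}R_w(x)$ of $x$. This event does not involve the clock of $x$.

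**Lemma 2.** $P(\mathcal C(x;\sigma,u,W))\le e^{CT}q(u-\sigma)^z$.

*Proof.* Put $a=u-\sigma>0$. We first show that, for $\ell\le m$,
$$P(A\text{ lies within distance }\ell\text{ of }x)\le C^{\ell+1}q(a)^z.\tag{7}$$
No neighbor joins with probability $q(a)^z$. Otherwise a first neighbor joins after a delay $a'$, whose density is at most $zq(a')^z$.

From the resulting pair of sites draw $2z-2$ disjoint straight rays, each of $\ell+1$ sites. On each ray, count $n$ rings of the first site, then $n$ rings of the second, and so on. These counts are independent Poisson processes of rate one. If $A$ stays within distance $\ell$, each count stays below $n(\ell+1)$. Since $z\ge4$, this has probability at most
$$\big(6^{n(\ell+1)}e^{-5(a-a')/6}\big)^{2z-2}\le C^{\ell+1}e^{-(z+1)(a-a')}.$$
The function $e^aq(a)$ is nondecreasing, so $q(a')\le e^{a-a'}q(a)$. Integrating over $a'$ proves Eq. (7).

Equation (7) with $\ell=4T$ covers the case $\max_WR_w\le4T$. For $\ell>4T$ and fixed $w$, delete all rings in $(w,w+T]$ from the construction of $A$. The smaller set is independent of $R_w(x)$ and has grown for a time at least $a-T$. By Eqs. (6) and (7), the remaining probability is at most
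$$4m\,e^{zT}q(a)^z\sum_{\ell>4T}C^{\ell+1}e^{-T\ell/2}\le4m\,e^{zT-T^2}q(a)^z\le4e^{zT}q(a)^z.\qquad∎$$

#### 3. Early ignitions are rare

Consider a ring of $x$ at time $u$, and let $\sigma$ be the time of the $(m-n)$-th previous ring of $x$. If the ring at $u$ triggers a fire, then $x$ has been burnable since $\sigma$.

Call the ring *early* if $\mathcal C(x;\sigma,u-h,\mathbb Z\cap[u-3m,u])$ holds. This notion depends on the clocks alone. Since $u-\sigma$ has density $g_{m-n}$, Lemma 2 and Eq. (2) bound the total rate of early rings by
$$Ne^{CT}\int_0^\infty g_{m-n}(a)\,q(a-h)^z\,da\le e^{CT+zh-\Lambda}.\tag{8}$$

**Lemma 3.** *W.h.p. the following holds up to time $2t$. In Regime I there is no early ring. In Regime II there are at most $tm^{-\delta/4}$, and they trigger at most a constant number $M$ of fires in any interval of length $h$.*

*Proof.* The bound (8) is $e^{CT}/t^2$ in Regime I and at most $m^{-\delta/3}$ in Regime II. Markov's inequality gives everything except the last claim. For that claim, consider the intervals $J=(v,v+h+1]$ with integer $v\le2t$.

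Whether $x$ has an early ring in $J$ depends only on clocks within distance $2m$. So the probability that $M_1$ sites at mutual distances greater than $4m$ all have one is at most $((h+1)m^{-\delta/3})^{M_1}$. This is $o(1/t)$ for a large constant $M_1$. Thus w.h.p., for every $J$, the sites concerned are covered by $M_1$ balls of radius $4m$.

The normalized density $g_{m-n}q^z/p_{m-n}$ is a mixture of Gamma densities of rate $z+1$ and shape $m+O(1)$. Its mass above $m/3$ is at most $e^{-cm}$. Hence w.h.p. all early rings have $u-\sigma\le m/3$.

Every site concerned therefore rings at least $m-n$ times in $(v-m/3,v+h+1]$, an interval shorter than $m/2$. This happens independently for different sites, with probability at most $e^{-cm}$. As $N\le(z+1)^m$, a union bound shows that w.h.p. no ball of radius $4m$ contains $M_0$ such sites, for a large constant $M_0$.

Finally, a site that ignites twice in $J$ must ring $m$ times in $J$. This is excluded w.h.p. because $Nt(h+1)^m/m!\to0$. Take $M=M_0M_1$. ∎

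#### 4. Sweeps

Set $r_0=0$. Given $r_j$, let $w_j$ be the first integer $w\ge r_j$ such that $(w,w+T]$ contains no fire. At time $w_j+T$ the whole of $K_{w_j}$ is burnable. Let $r_{j+1}$ be the time of the first later fire that meets $K_{w_j}$. We call this fire a *sweep*. It burns all of $K_{w_j}$.

W.h.p., more than half of the sites ring at least $m$ times in each interval $(w,w+2m]$ with integer $w\le2t$. One of them belongs to the backbone, so
$$r_{j+1}\le w_j+T+2m.\tag{9}$$

**Lemma 4.** *W.h.p., for every $j$ with $r_j\le t$, we have $w_j-r_j=O(T)$, and every fire in $(r_j,r_{j+1})$ is triggered by an early ring. In Regime I all fires are sweeps and $r_{j+1}-r_j>h$.*

*Proof.* We use induction on $j$. Let $x$ ignite at a time $u\in(r_j,r_j+h]$. If $\sigma\ge u-h$, the ring is trivially early.

Otherwise $\sigma<r_j$, so $j\ge1$ and $x$ was burnable during the sweep at $r_j$ and survived it. The connected set $A(x;\sigma,r_j)$ is burnable just after that sweep, so it lies in a hole of $K_{w_{j-1}}$. Also $w_{j-1}\ge u-3m$ by Eq. (9). The ring is again early.

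By Lemma 3, the interval $(r_j,r_j+h]$ contains at most $M$ fires, and none in Regime I. One of the first $M+1$ consecutive windows of length $T$ starting at $\lceil r_j\rceil$ is therefore free of fires. This gives $w_j-r_j=O(T)$ and $w_j+T\le r_j+h$.

Any fire in $(w_j+T,r_{j+1})$ stays in a hole of $K_{w_j}$, so its triggering ring is early too. ∎

#### 5. An equation for the intervals

**Lemma 5.** *W.h.p., for every $j$ with $r_j\le t$, every $i\le j$ and every $u\in(r_j,r_{j+1}]$,*
$$z(u-r_j)\le\Lambda+mI\big((u-r_i)/b\big)+C\ln t.\tag{10}$$
*In Regime I there is also some $i\le j$ such that*
$$z(r_{j+1}-r_j)\ge\Lambda+mI\big((r_{j+1}-r_i)/b\big)-C\ln t.\tag{11}$$

*Proof.* Both parts use the identity
$$\ln N-za'-mI(a/m)=z(a-a')-\Lambda-mI(a/b)-z(n-1)\ln m.\tag{12}$$
On $a\ge cm$ the function $mI(a/b)$ has bounded derivative, so rounding times to integers costs only $O(1)$.

*Upper bound.* Fix a family of at least $N/(z^2+1)$ disjoint stars. W.h.p., for every integer $v\le2t$, at least $cN$ of them have no ring in $(v-1,v]$. A sweep empties all but $o(N)$ sites. Hence at least $cN$ stars of the family are empty at each time $\lceil r_i\rceil$.

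Fix integers $v\le w<y\le2t$. Call the center of a star of the family a *candidate* if:

- the star is empty at time $v$;
- the neighbors do not ring in $(v,w]$; and
- the $m$-th ring of the center after $v$ falls in $(y,y+1]$.

Condition on the past at time $v$, and suppose there are at least $cN$ empty stars. The number of candidates is binomial. By Stirling's formula its mean is at least
$$\mu=cNt^{-2}\exp\big[-z(w-v)-mI((y-v)/m)\big].$$
By Chernoff's bound, w.h.p. every such triple with $\mu\ge t^{d+2}$ has more than $t^{d+1}$ candidates.

Now take $v=\lceil r_i\rceil$, $w=w_j$ and $y=\lfloor u\rfloor-2$, assuming $y\ge w_j+T$. A candidate cannot burn in $(v,w_j]$, because its neighbors are empty. There is no fire in $(w_j,w_j+T]$. Yet it must burn by time $y+1<r_{j+1}$, having received $m$ units. It therefore burns in a fire confined to a hole.

There are at most $t$ such fires, each of at most $m^d\le t^d$ sites. Thus $\mu<t^{d+2}$, and Eq. (12) gives Eq. (10).

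This argument leaves out the cases $u-r_j=O(T)$ and $u-r_i\le b/10$. In both, Eq. (10) is immediate, since $I\ge0$ and $I(v)>1$ for $v\le1/10$.

*Lower bound.* In Regime I, let $x$ trigger the sweep $r_{j+1}$, and suppose it became burnable at $\sigma\in(r_i,r_{i+1})$. There are no fires in $(r_i,\sigma]$. Therefore $x$ rings between $m-n$ and $m$ times in $(r_i,r_{j+1}]$.

For the same reason, $A(x;r_i,u)$ lies in the cluster of $x$ at $u=\sigma$, and hence until $x$ burns. If $i<j$, the set $A(x;r_i,r_j)$ thus lies in a hole of $K_{w_{j-1}}$.

Put $v=\lceil r_i\rceil$, $v'=\lfloor r_j\rfloor$ and $y=\lfloor r_{j+1}\rfloor$. Then:

- $\mathcal C(x;v,v',\mathbb Z\cap[v'-3m,v'])$ holds, trivially so if $i=j$; and
- $x$ rings at least $m-n$ times in $(v-1,y+1]$ and at most $m$ times in $(v,y]$.

For a small constant $\varepsilon$, w.h.p. no site rings $m-n$ times within time $\varepsilon m+2$ during the run. So we may assume $y-v\ge\varepsilon m$.

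For fixed $x,v,v',y$ the two listed events are independent. By Lemma 2 and the Chernoff bounds for a Poisson variable, they both hold for some $x$ with probability at most
$$\exp\big[\ln N-z(v'-v)-mI((y-v)/m)+C\ln t\big].$$
There are $O(t^3)$ triples, so w.h.p. no triple for which this bound is below $t^{-4}$ occurs. Equation (12) now gives Eq. (11). ∎

#### 6. Convergence to a single period

The next step is deterministic. Measure time in units of $b$, and put $\xi_j=(r_j-r_{j-1})/b$ and $\eta=C(\ln t)/m$. For a sequence of intervals, listed from the most recent backwards, let $V_k$ be its partial sums and $F=\min_kI(V_k)$. Lemma 5 gives
$$\beta\xi_j\le\gamma+F(\xi_j,\xi_{j-1},\dots)+\eta,\tag{13}$$
and in Regime I also
$$\beta\xi_j\ge\gamma+F(\xi_j,\xi_{j-1},\dots)-\eta.\tag{14}$$

The function $f(v)=\beta v-I(v)$ is concave and increases on $(0,z+1)$ to the value $\ln(z+1)$. Since $m=O(\ln N)$, we have $\gamma\le\ln(z+1)-c$. So $f(v)=\gamma$ has a root $\xi^*\le z+1-c$, and Eq. (4) has its least root $\xi\le\xi^*$.

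Equation (10) with $i=j$ holds for every $u$ in the interval. It therefore gives $\xi_j\le\xi^*+O(\eta)$ for all $j$.

*Suppose $\xi^*\ge1.04$.* Then $\gamma>1.03\beta$, so we are in Regime I and Eq. (14) gives $\xi_j>1$. The minimum defining $F$ is attained at $k=1$. Hence $\xi=\xi^*$ and $\xi_j=\xi+O(\eta)$.

*Suppose $\xi^*<1.04$.* Then all $\xi_j\le1.05$. We need the following fact. If the entries of a sequence are at most $g\le1.05$ and their sum exceeds 1, every minimizing $k$ satisfies
$$|V_k-1|\le0.6\,g,\qquad I(V_k)\le0.18\,g^2\le0.189\,g.\tag{15}$$
To see this, put $v_\pm=(g/2)\coth(g/2)\pm g/2$. Then $I(v_-)=I(v_+)$, and the interval $[v_-,v_+]$ has length $g$. It contains a partial sum, hence every minimizing one. Finally,
$$1-v_-\le g/2,\qquad v_+-1\le g/2+g^2/12,\qquad I(v_+)\le(v_+-1)^2/2.$$
The argument only needs the bound $g$ on the entries covering the last two time units.

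Suppose all intervals ending after some time are at most $g$. By Eqs. (13) and (15), those ending at least two units later are at most $(\gamma+\eta+0.189g)/\beta$. Since $\beta\ge0.8$, this map contracts. After $O(\ln m)$ rounds, all intervals are at most
$$g=\min\{1.05,\ (\gamma+2\eta)/0.611\}.\tag{16}$$

In Regime I we have $\eta=o(\gamma)$, and all intervals are at least $g_-=(\gamma-\eta)/\beta$. Thus $g/g_-\le1.65\beta$. Applying Eq. (15) to a constant sequence shows that $\xi\in[g_-,g]$ too.

On sequences with entries in $[g_-,g]$, a minimizing index satisfies $k\le V_k/g_-\le2/g_-$. So $F$ depends only on entries spanning less than four time units. Along a segment joining two such sequences, its slope in the maximum norm is at most
$$k\,|I'(V_k)|=\frac{k\,|V_k-1|}{V_k}\le\frac{0.6\,g}{g_-}\le0.99\,\beta.$$
Let $e(S)$ be the largest value of $|\xi_j-\xi|$ among intervals ending after time $S$. Subtracting Eq. (4) from Eqs. (13) and (14) gives
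$$e(S+4)\le0.99\,e(S)+\eta/\beta.$$
After $O(\ln m)$ further rounds, $\xi_j=\xi+O(\eta)$. In the original units, the intervals equal $\tau+O(\ln t)$ after a time $O(m\ln m)$. In both cases $\tau\asymp\Lambda$.

#### 7. The coverage fractions

Let $B$ again be the sum of the fire sizes. The number of rings on non-burnable sites is $nB+O(N)$. It differs from $Nt(1-\bar\rho_t)$ by a martingale of variance at most $Nt$. Hence w.h.p.
$$1-\bar\rho_t=\frac{nB}{Nt}+O(1/t).\tag{17}$$

In Regime I all fires are sweeps, and all intervals are at least $h\asymp\tau$. Since $m\ln m=o(t)$, there are $(1+o(1))t/\tau$ fires. Equation (17) proves (b), and also (a) in this regime.

In Regime II, Eq. (16) bounds the intervals after the transient by $O(\ln m)$. There are thus at least $ct/\ln m$ sweeps and at most $tm^{-\delta/4}$ other fires, so $\langle s\rangle_t/N\to1$. Sweeps are at least $T$ apart, so $B=o(Nt)$ and $\bar\rho_t\to1$. This completes (a).

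For (c), put $v=\lceil r_j\rceil$ and $y=\lfloor r_{j+1}\rfloor$. A site that is not burnable just before $r_{j+1}$ has fewer than $n$ rings in $(v,y]$. By Markov's inequality and a union bound over $(v,y)$, w.h.p. there are at most $t^3Nq(y-v)$ such sites.

Conversely, at least $cN$ sites are empty at time $v$. By Chernoff's bound, at least $cNe^{-(y-v)}$ of them remain empty until $y+1$, whenever this quantity exceeds $t$.

Thus $-\ln(1-\rho')=\tau+O(\ln t)$ if $\tau\le(1-c)\ln N$, and $\rho'=1$ if $\tau\ge(1+c)\ln N$.

Finally, write $b\xi^*=mv_0$. Then $v_0<1$ and $I(v_0)\to1/\kappa$. Note that $I(1/e)=1/e$. If $\kappa<e$, then $v_0<1/e$ and $\tau\le m/e\le(1-c)\ln N$. If $\kappa>e$, then $\xi^*>(z+1)/e>1.04$, so $\tau=mv_0>m/e\ge(1+c)\ln N$. This proves Theorem 3. ∎

### D. Consequences And Comparison With Published Data

Take $\rho_b$ to be the median of $\rho'$, as in the measurements of Ref. [3]. Under the hypotheses of Theorem 3(c), with $\kappa<e$,
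$$1-\bar\rho_t\sim\frac{E_{c2}\,\rho_b}{|\ln(1-\rho_b)|}.$$
This proves Eq. (1) asymptotically and extends it to every $E_{c2}$. For $\kappa>e$ the relation fails at leading order: $\rho_b=1$, while $1-\bar\rho_t\sim E_{c2}/\tau$.

Equation (4) has two simple limits. When $\Lambda=o(m)$, it gives $\tau\sim\Lambda/z$. When $\gamma\ge\beta$, it gives $mI(\tau/m)\sim\ln N$, the time at which the first of $N$ fresh sites reaches $m$. For small $\gamma$ the minimizing $k$ is large, so sites that have survived many fires set the period.

For $N=2^{18}$ and $E_{c2}=1$, our threshold is $7.8$ on the square lattice and $6.4$ on the cubic lattice. In Table I of Ref. [3], $\rho_b$ separates from $\bar\rho$ between 8 and 10, and between 6 and 8, respectively. The table below compares Eq. (4) with the same published data. Our error terms are not small at these sizes, so this is only a plausibility check.

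| Lattice | $E_{c1}$ | $\tau$ from Eq. (4) | $-\ln(1-\rho_b)$ from Ref. [3] |
|---|---|---|---|
| Square | 11 | 1.39 | 1.56 |
| Square | 12 | 1.82 | 2.06 |
| Square | 13 | 2.16 | 2.53 |
| Cubic | 10 | 1.19 | 1.41 |

## IV. Discussions

We have shown that the super-critical phase requires $E_{c1}$ to grow logarithmically with the lattice size, and we have found the first two terms of its threshold. The mechanism is the survival of isolated burnable sites. Islands left by large fires were observed in Ref. [3] but omitted from Eq. (1). They occupy a vanishing fraction of the lattice, yet they determine the threshold and the period above it.

Several questions remain open:

- Theorems 1 and 2 hold in the steady state. Theorem 3 concerns long but finite runs from the empty lattice, up to $t=N^{o(1)}$. We have not proved it for $t\to\infty$ at fixed $N$.
- Theorem 2 bounds the proportion of fires that are system-wide, but not their share of the released energy.
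- We have not determined $\rho_b$ inside the narrow transition window, where it may stay away from one. Equation (3) remains exact there.
- Diffusion, which would drain isolated sites, is not treated.

## References

1. B. Drossel and F. Schwabl, Phys. Rev. Lett. **69**, 1629 (1992).
2. T. C. Chan, H. F. Chau and K. S. Cheng, Phys. Rev. E **51**, 3045 (1995).
3. T. C. Chan, H. F. Chau and K. S. Cheng, Physica A **222**, 185 (1995); arXiv:cond-mat/9507102.
4. K. Schenk, B. Drossel, S. Clar and F. Schwabl, arXiv:cond-mat/9904356.
5. L. Hébert-Dufresne, A. Kumar and S. Redner, arXiv:2609.22541.
6. P. Sinha-Ray and H. J. Jensen, arXiv:cond-mat/9909012.
7. J. van den Berg and A. A. Járai, Commun. Math. Phys. **253**, 633 (2005).
8. X. Bressaud and N. Fournier, Ann. Probab. **38**, 1783 (2010).
9. D. Kiss, I. Manolescu and V. Sidoravicius, arXiv:1312.7004.
10. J. van den Berg and P. Nolin, arXiv:2210.05642.
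11. Á. Timár, Proc. Amer. Math. Soc. **141**, 475 (2013); arXiv:0711.1713.
12. M. Eden, in *Proc. Fourth Berkeley Symp. Math. Statist. Probab.*, Vol. 4 (University of California Press, 1961).
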